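\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Fibering is not hereditary for Floer minimal knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We construct hyperbolic L-spaces containing two Floer minimal knots that generate the same subgroup of first homology, exactly one of which fibers. This answers a question of Greene and Luecke.

\section{Introduction}\label{sec:intro}

Floer minimal knots play the role in an L-space that simple knots play in a lens space. Recall that a rational homology sphere $Y$ is an \emph{L-space} if $\widehat{HF}(Y)$ has rank $|H_1(Y)|$. A knot $K$ in an L-space is \emph{Floer minimal}, or Floer simple, if $\widehat{HFK}(K)$ has this rank too. Such knots arise as the duals of lens space surgeries \cite{Hedden,Rasmussen}, and much of their topology is dictated by their homology classes. Ni and Wu showed that they minimize rational genus in their classes. They also showed that if two homologous Floer minimal knots have irreducible exteriors, then either both fiber or neither does \cite[Corollary 5.3]{NW}.

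In a lens space, far less information decides whether the knot fibers. Ozsv\'ath and Szab\'o proved that a simple knot fibers if it generates first homology \cite{OS}. Greene and Luecke then determined exactly which Floer minimal knots in a given lens space fiber, and their answer depends only on the order of the homology class \cite[Corollary 1.2]{GL}. They deduced that fibering is \emph{hereditary} in lens spaces \cite[Corollary 1.3]{GL}, and asked whether this persists in general.

\begin{ques}[Greene--Luecke]\label{q:heredity}
Let $K_1$ and $K_2$ be Floer minimal knots in an L-space. Suppose that $K_1$ fibers and is homologous to a multiple of $K_2$. Must $K_2$ fiber?
\end{ques}

We show that the answer is no, even when each knot is homologous to a multiple of the other and all the manifolds involved are hyperbolic. By the \emph{order} and the \emph{index} of a knot $K\subset Y$, we mean those of the subgroup of $H_1(Y)$ generated by $[K]$.

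\begin{thm}[Hyperbolic theorem]\label{thm:hyp}
For each $n\ge 3$, there are infinitely many hyperbolic L-spaces $Y$, with $H_1(Y)$ cyclic, that contain hyperbolic Floer minimal knots $K_1$ and $K_2$ such that
\begin{enumerate}
\item $[K_1]$ and $[K_2]$ generate the same subgroup of $H_1(Y)$, of index $n$;
\item $K_1$ fibers; and
\item $K_2$ does not fiber.
\end{enumerate}
\end{thm}

A cyclic group of order at most four has only one generator up to sign. In view of the theorem of Ni and Wu, an example satisfying (1)--(3) must therefore involve knots of order at least five. This value occurs.

\begin{thm}[Order five theorem]\label{thm:five}
For each $n\ge 3$, there is an L-space $Y$ with $|H_1(Y)|=5n$ that contains Floer minimal knots $K_1$ and $K_2$ of order five such that $[K_1]=2[K_2]$, $K_1$ fibers, and $K_2$ does not.
\end{thm}

The obstruction to fibering is the leading coefficient of the Alexander polynomial. The next result shows that its value for one generator of a subgroup gives no bound on its value for another.

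\begin{thm}[Coefficient theorem]\label{thm:coeff}
Let $x$ and $y$ be coprime positive integers. There are infinitely many L-spaces containing Floer minimal knots $K_1$ and $K_2$ that generate the same subgroup of first homology, of index $x+y$, and whose exteriors have Alexander polynomials with leading coefficients $\pm y$ and $\pm x$, respectively.
\end{thm}

\begin{remark}
Greene and Luecke also showed that a simple knot of order $\theta$ in a lens space of order $p$ fibers if $(\theta+1)^2>p+1$, and they asked whether this extends to L-spaces \cite[Corollary 1.4]{GL}. In Theorem~\ref{thm:hyp} we have $\theta=p/n$ with $p$ arbitrarily large, so it does not. That question is the easier of the two, since refilling a single non-fibered example makes the order large while keeping the index fixed. For earlier non-fibered knots with L-space surgeries, see Lidman and Watson \cite{LW}. The difficulty in Question~\ref{q:heredity} is to find a second Floer minimal knot, in the same subgroup, that does fiber.
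\end{remark}

\begin{remark}
A Floer minimal knot of index one with irreducible exterior always fibers; see \cite[Section 5]{NW} and \cite{BBCW}. Theorem~\ref{thm:hyp} thus leaves only index two undecided. We do not know whether a Floer minimal knot of index two with irreducible exterior must fiber.
\end{remark}

\subsection{Outline of the paper}
The two knots are the cores of a Dehn filling of a manifold $N$ with two boundary tori. The Thurston norm ball of $N$ is a square, in which one pair of opposite faces is fibered and the other pair is not. We fill $N$ so that the Seifert surfaces of the two cores lie over faces of different types.

Section~\ref{sec:setup} builds $N$ from a punctured torus bundle and computes its fundamental group. Section~\ref{sec:Lspace} finds a region of L-space fillings, in whose interior both cores are Floer minimal. Section~\ref{sec:alex} computes the Alexander polynomial and the Thurston norm of $N$. Section~\ref{sec:fibered} treats the case in which $N$ fibers, and Section~\ref{sec:proofs} assembles the proofs.

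\section{Setup and definitions}\label{sec:setup}

All manifolds are compact and oriented, and homology has integer coefficients. A knot \emph{fibers} if its exterior fibers over the circle. We write $X(\alpha)$ for the Dehn filling of $X$ along a slope $\alpha$, and we set $[g,h]=ghg^{-1}h^{-1}$.

Let $S$ be a torus with one boundary component. Choose a basepoint on $\partial S$ and generators $a,b$ of $\pi_1(S)$ so that $\partial S$ represents $[a,b]$. Let $\gamma_a$ and $\gamma_b$ be simple closed curves in the interior of $S$ that are freely homotopic to $a$ and $b$ and meet once. Their complements are pairs of pants, with
\[
\pi_1(S-\gamma_a)=\langle a,\,bab^{-1}\rangle,\qquad \pi_1(S-\gamma_b)=\langle b,\,aba^{-1}\rangle .
\]
Let $\iota:S\to S$ be the homeomorphism that fixes $\partial S$ pointwise and induces
\[
\iota(a)=(ab)a^{-1}(ab)^{-1},\qquad \iota(b)=ab^{-1}a^{-1}.
\]
It is freely isotopic to the elliptic involution, and we arrange that it carries each of $\gamma_a$ and $\gamma_b$ to itself with the orientation reversed.

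Form the mapping torus $S\times[0,1]/(s,0)\sim(\iota(s),1)$. Let $Z$ be the result of removing open neighborhoods of $\gamma_a\times\{1/2\}$ and $\gamma_b\times\{0\}$. Let $T_0$ be the boundary of the mapping torus, and let $T_1$ and $T_2$ be the tori around $\gamma_a$ and $\gamma_b$.

\begin{lem}\label{lem:group}
Set $u=a^{-1}c^{-1}bcab$ and $v=b^{-1}cac^{-1}ba$. Then
\[
\pi_1(Z)=\langle a,b,c\mid [a,u],\ [c,[a,b]]\rangle .
\]
The peripheral subgroups of $T_0$, $T_1$, and $T_2$ have bases $\{c,[a,b]\}$, $\{a,u\}$, and $\{b,v\}$, respectively.
\end{lem}

\begin{proof}
Cut $Z$ along the pairs of pants at heights $0$ and $1/2$. This leaves two copies of $S\times I$, with fundamental groups $\langle a,b\rangle$ and $\langle a',b'\rangle$. Gluing them at height $1/2$ imposes the relations
\[
a'=a,\qquad b'a'b'^{-1}=bab^{-1}.
\]
The second says that $u=b'^{-1}b$ commutes with $a$. Together they give $[a',b']=[a,b]$. The torus $T_1$ consists of one annulus from each piece. These annuli have core $a$, and they are crossed by $b$ and by $b'$. Thus $a$ and $u$ form a basis for its peripheral subgroup.

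The other gluing introduces a stable letter $c$, represented by the loop on $T_0$ that the basepoint traces out. Put $a''=c\,\iota(a')\,c^{-1}$ and $b''=c\,\iota(b')\,c^{-1}$. The new relations are
\[
b''=b,\qquad a''b''a''^{-1}=aba^{-1},
\]
and as before, $b$ and $v=a''^{-1}a$ form a basis for the peripheral subgroup of $T_2$.

The first new relation says that $b'=a^{-1}c^{-1}b^{-1}ca$. This eliminates $b'$ and gives the stated formula for $u$. The second is then equivalent to $[a'',b'']=[a,b]$. Since $\iota$ fixes $\partial S$, we have $[a'',b'']=c[a,b]c^{-1}$, so this relation says that $c$ commutes with $[a,b]$. Finally, $\iota(a)=\iota(b)^{-1}a^{-1}\iota(b)$. Hence $a''=b^{-1}ca^{-1}c^{-1}b$, which gives the formula for $v$.
\end{proof}

\begin{defin}\label{def:fillings}
Let $(x,y)$, $(p_1,q_1)$, and $(p_2,q_2)$ be pairs of coprime non-negative integers. Define slopes on $T_0$, $T_1$, and $T_2$ by
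\[
s_0=(c[a,b])^x c^y,\qquad s_1=a^{p_1}u^{q_1},\qquad s_2=b^{p_2}v^{-q_2}.
\]
Let $N=Z(s_0)$ and $Y=N(s_1,s_2)$. Let $K_i\subset Y$ be the core of the solid torus attached to $T_i$, and let $X_i$ be its exterior. Thus $X_1=N(s_2)$ and $X_2=N(s_1)$. Set
\[
D=p_1p_2+4q_1q_2 .
\]
\end{defin}

\begin{lem}\label{lem:homology}
Suppose that $D>0$. Then $H_1(Y)\cong\Z/(x+y)\oplus G$, where $|G|=D$. If $p_1$ and $p_2$ are odd, then each of $[K_1]$ and $[K_2]$ generates $G$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:group}, $H_1(Z)$ is free on $a,b,c$, and in homology $u=2b$ and $v=2a$. Therefore
\[
H_1(N)=\Z a\oplus\Z b\oplus(\Z/(x+y))\,c .
\]
The slopes $s_1$ and $s_2$ represent $p_1a+2q_1b$ and $-2q_2a+p_2b$. The quotient $G$ of $\Z a\oplus\Z b$ by these two classes has order $D$.

The class $[K_i]$ generates the image of $H_1(T_i)$ in $H_1(Y)$. These images are $\langle a,2b\rangle$ and $\langle 2a,b\rangle$. If $p_1$ and $p_2$ are odd, then so is $D$, and both images equal $G$.
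\end{proof}

\section{The L-space fillings}\label{sec:Lspace}

We use two results from Heegaard Floer theory.

\begin{thm}[{\cite[Propositions 2.1 and 2.3]{OS}}]\label{thm:triad}
Every spherical $3$-manifold is an L-space. Moreover, let $X$ have torus boundary, and let $\alpha,\beta$ be a basis of $H_1(\partial X)$. If $X(\alpha)$ and $X(\beta)$ are L-spaces and
\[
|H_1(X(\alpha+\beta))|=|H_1(X(\alpha))|+|H_1(X(\beta))|,
\]
then $X(\alpha+\beta)$ is an L-space.
\end{thm}

Suppose that $X(\alpha)$ and $X(\beta)$ are L-spaces and that $|H_1(X(m\alpha+n\beta))|$ is a linear function of the coprime pair $m,n\ge0$. By induction on $m+n$, all of these fillings are then L-spaces. We call this \emph{interpolating} between $\alpha$ and $\beta$.

\begin{thm}[{\cite[Proposition 1.3 and Corollary 3.6]{RR}}]\label{thm:RR}
Let $X$ have torus boundary. Suppose that $X(\beta)$ is an L-space for every slope $\beta$ in some open interval of slopes containing $\alpha$. Then the core of $X(\alpha)$ is Floer minimal.
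\end{thm}

We first locate some spherical fillings to interpolate between.

\begin{lem}\label{lem:corners}
Suppose that $D>0$ and that $(x,y)$ is $(0,1)$ or $(1,0)$. Define
\[
(k,l)=\begin{cases}(|p_1-2q_1|,\ p_2+2q_2),&(x,y)=(0,1),\\ (p_1+2q_1,\ |p_2-2q_2|),&(x,y)=(1,0).\end{cases}
\]
If $k=1$, or $l=1$, or $\{k,l\}=\{2,3\}$, then $Y$ is an L-space.
\end{lem}

\begin{proof}
First assume that $(x,y)=(0,1)$, so that $c=1$. Set $z=(ab)^2$. Then $u=a^{-1}bab=a^{-2}z$, and the relation $[a,u]=1$ makes $z$ central. It follows that $(ba)^2=z$ and $v=b^{-1}aba=b^{-2}z$. In $\pi_1(Y)/\langle z\rangle$ we therefore have
\[
(ab)^2=a^k=b^l=1 .
\]

Next assume that $(x,y)=(1,0)$, so that $c=[a,b]^{-1}$. Substitution gives $u=ba^{-1}ba$ and $v=ab^{-1}ab$. Set $z=(ba^{-1})^2$. Then $u=za^2$ and $v=z^{-1}b^2$, and once more $z$ is central. In $\pi_1(Y)/\langle z\rangle$ we have
\[
(ba^{-1})^2=a^k=b^l=1 .
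\]

In both cases, $\pi_1(Y)/\langle z\rangle$ is a quotient of the $(2,k,l)$ triangle group, which is finite by hypothesis. Thus the center of $\pi_1(Y)$ has finite index, and the commutator subgroup is finite by Schur's theorem. Since $H_1(Y)$ is finite, so is $\pi_1(Y)$. By Perelman's theorem \cite{MT}, $Y$ is spherical.
\end{proof}

\begin{lem}\label{lem:Lspace}
For any $(x,y)$, the manifold $Y$ is an L-space in each of the following cases:
\begin{enumerate}
\item $p_1\ge q_1$ and $p_2\ge q_2$;
\item one of the pairs $(p_i,q_i)$ equals $(1,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $D>0$. By Lemma~\ref{lem:homology}, we have
\[
|H_1(Y)|=(x+y)(p_1p_2+4q_1q_2),
\]
which is linear in each of the three pairs. We may therefore interpolate on one boundary torus at a time.

(1) Consider the eight fillings in which $(x,y)\in\{(0,1),(1,0)\}$ and each $(p_i,q_i)\in\{(1,0),(1,1)\}$. Here $|p_i-2q_i|=1$ for both $i$, so all eight are L-spaces by Lemma~\ref{lem:corners}. Interpolate on $T_0$, then on $T_1$, and then on $T_2$.

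(2) Suppose that $(p_2,q_2)=(1,1)$. Consider the four fillings in which $(x,y)$ and $(p_1,q_1)$ both lie in $\{(0,1),(1,0)\}$. If $(x,y)=(1,0)$, then $l=1$. If $(x,y)=(0,1)$, then $(k,l)$ is $(2,3)$ or $(1,3)$. All four are therefore L-spaces, and we interpolate on $T_0$ and then on $T_1$. The case $(p_1,q_1)=(1,1)$ follows by exchanging the indices $1$ and $2$, the letters $x$ and $y$, and the letters $k$ and $l$.
\end{proof}

\begin{cor}\label{cor:minimal}
Suppose either that $p_i>q_i>0$ for both $i$, or that $p_1=q_1=p_2=q_2=1$. Then $Y$ is an L-space, and both $K_1$ and $K_2$ are Floer minimal.
\end{cor}

\begin{proof}
Fix all of the slopes except $s_i$. By Lemma~\ref{lem:Lspace}, every slope sufficiently close to $s_i$ gives an L-space filling of $X_i$. Now apply Theorem~\ref{thm:RR}.
\end{proof}

\section{The Alexander polynomial and the Thurston norm}\label{sec:alex}

For the rest of the paper, we assume that $x,y>0$. We identify a class $\phi\in H^1(N)$ with the pair $(i,j)=(\phi(a),\phi(b))$.

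Let $\phi$ be a primitive class on a manifold $X$, and let $\widetilde X$ be the corresponding infinite cyclic cover. We write $\Delta_{X,\phi}$ for the order of the $\Z[t^{\pm1}]$-module $H_1(\widetilde X)$, and we omit $\phi$ when $b_1(X)=1$. If $\phi$ is the class of a fibration, then $\Delta_{X,\phi}$ is the characteristic polynomial of the monodromy on the first homology of the fiber. In particular, its leading coefficient is $\pm1$. The symbol $\doteq$ denotes equality up to a unit.

\begin{lem}\label{lem:alex}
The two-variable Alexander polynomial of $N$ is
\[
\delta(A,B)=y(1+AB)+x(A+B),
\]
where $A$ and $B$ are the images of $a$ and $b$. For each primitive class $\phi=(i,j)$, we have $\Delta_{N,\phi}\doteq(t-1)\,\delta(t^i,t^j)$.
\end{lem}

\begin{proof}
We apply Fox calculus to the three relators $[a,u]$, $[c,[a,b]]$, and $s_0$ of $\pi_1(N)$. The map to the free part of $H_1(N)$ sends $a,b,c$ to $A,B,1$. Write
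\[
\omega=d[a,b]=(1-B)\,da+(A-1)\,db .
\]
Both $c$ and $[a,b]$ map to $1$. Hence the relator $[c,[a,b]]$ contributes a row of zeros, and
\[
ds_0=x\,\omega+(x+y)\,dc .
\]
For the remaining relator, we compute
\[
du=A^{-1}(B-1)(da+dc)+(A^{-1}+B)\,db .
\]
Since $u$ maps to $B^2$, we have $d[a,u]=(1-B^2)\,da+(A-1)\,du$. This simplifies to
\[
A\cdot d[a,u]=(1+AB)\,\omega+(A-1)(B-1)\,dc .
\]
Now
\[
(x+y)(1+AB)-x(A-1)(B-1)=\delta(A,B).
\]
Up to units, the non-zero $2\times2$ minors of the Fox matrix are therefore $(A-1)\delta$ and $(B-1)\delta$. Their greatest common divisor is $\delta$. After the substitution $A=t^i$, $B=t^j$, with $i$ and $j$ coprime, their greatest common divisor is $(t-1)\delta(t^i,t^j)$.
\end{proof}

\begin{lem}\label{lem:norm}
The Thurston norm of $N$ is $\|(i,j)\|=|i|+|j|$.
\end{lem}

\begin{proof}
In the mapping torus of $\iota$, the annulus $\gamma_a\times[0,1]$ closes up to a Klein bottle. It contains $\gamma_a\times\{1/2\}$, whose complement in it is an annulus, and it meets $\gamma_b\times\{0\}$ once. It therefore intersects $Z$ in a pair of pants. This surface is disjoint from $T_0$, and in $N$ it is dual to $\pm(0,1)$. In the same way, $\gamma_b\times[0,1]$ yields a pair of pants dual to $\pm(1,0)$. Thus $\|(i,j)\|\le|i|+|j|$.

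Conversely, since $b_1(N)=2$, McMullen's inequality \cite[Theorem 1.1]{McMullen} bounds $\|\phi\|$ from below by the width of the Newton polygon of $\delta$ in the direction $\phi$. That polygon is the unit square, whose width is $|i|+|j|$.
\end{proof}

\begin{lem}\label{lem:leading}
Suppose that $p_1,p_2$ are odd and that $q_1,q_2>0$. Then $\Delta_{X_1}$ has leading coefficient $\pm y$, and $\Delta_{X_2}$ has leading coefficient $\pm x$.
\end{lem}

\begin{proof}
Up to sign, the generator of $H^1(X_1)$ restricts to the primitive class on $N$ that vanishes on $s_2$, and similarly for $X_2$ and $s_1$. These classes are
\[
\phi_1=(p_2,\,2q_2),\qquad \phi_2=(2q_1,\,-p_1).
\]
When $ij>0$, the extreme terms of $\delta(t^i,t^j)$ are $y$ and $yt^{i+j}$. When $ij<0$, they are $xt^i$ and $xt^j$. By Lemma~\ref{lem:alex}, the leading coefficients of $\Delta_{N,\phi_1}$ and $\Delta_{N,\phi_2}$ are $\pm y$ and $\pm x$.

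It remains to check that filling preserves these coefficients. Let $X$ be either exterior, and let $\phi$ be the corresponding class. Write $X=N\cup V$, where $V$ is a solid torus with meridian $s$. The class $\phi$ is non-zero on both $a$ and $b$, so it takes a non-zero value $e$ on the core of $V$.

The preimage of $V$ in $\widetilde X$ is a union of copies of $D^2\times\mathbb R$. Thus $H_1(\widetilde X)$ is the quotient of $H_1(\widetilde N)$ by the submodule generated by a lift of $s$. This submodule is annihilated by $t^e-1$. Orders multiply in short exact sequences, so $\Delta_{N,\phi}$ is the product of $\Delta_X$ and a divisor of $t^e-1$. The leading coefficients therefore agree up to sign.
\end{proof}

\section{When $y=1$}\label{sec:fibered}

Throughout this section, we assume that $y=1$.

\begin{lem}\label{lem:fiber}
Every class $(i,j)\in H^1(N)$ with $i,j>0$ is the class of a fibration.
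\end{lem}

\begin{proof}
We begin with $\phi=(1,1)$ and show that its kernel in $\pi_1(N)$ is finitely generated. Set $z=c[a,b]$ and $g=ba^{-1}$. The relation $s_0=1$ reads $z^xc=1$, so
\[
c=z^{-x},\qquad [a,b]=z^{x+1}.
\]
Thus $\pi_1(N)$ is generated by $a$, $g$, and $z$. The kernel of $\phi$ is generated by the elements $g_k=a^kga^{-k}$ and $z_k=a^kza^{-k}$, for $k\in\Z$.

Since $[a,b]=g_1g_0^{-1}$, we have
\begin{equation}\label{eq:g}
g_{k+1}=z_k^{x+1}g_k\qquad\text{for all }k.
\end{equation}
Next, $a$ commutes with
\[
au=c^{-1}bcab=z_0^x\,g_0\,z_1^{-x}\,g_2\,a^3,
\]
which says that $z_0^xg_0z_1^{-x}g_2=z_1^xg_1z_2^{-x}g_3$. Use \eqref{eq:g} to eliminate $g_0$ and $g_3$, and then cancel $g_2$. The result is
\begin{equation}\label{eq:z}
z_0^{-1}g_1z_1^{-x}=z_1^xg_1z_2 .
\end{equation}

Let $H=\langle g_0,z_0,z_1\rangle$, so that $aHa^{-1}=\langle g_1,z_1,z_2\rangle$. By \eqref{eq:g} and \eqref{eq:z}, both $g_1$ and $z_2$ lie in $H$. By the same two relations, both $z_0$ and $g_0$ lie in $aHa^{-1}$. Hence $aHa^{-1}=H$, and so $H$ is the whole kernel. It is infinite, since $\Delta_{N,\phi}$ has positive degree. Stallings' fibration theorem \cite{Stallings}, together with the Poincar\'e conjecture \cite{MT}, now shows that $\phi$ is the class of a fibration.

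By Lemma~\ref{lem:norm}, the fiber has negative Euler characteristic, and the open quadrant $i,j>0$ is the cone on an open face of the Thurston norm ball. This cone contains one fibered class, so every integral class in it is fibered \cite[Theorem 5]{ThurstonNorm}.
\end{proof}

\begin{cor}\label{cor:K1}
If $p_2$ is odd and $q_2>0$, then $X_1$ fibers over the circle.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:fiber}, the class $\phi_1=(p_2,2q_2)$ is fibered. It vanishes on $s_2$ but not on all of $H_1(T_2)$. Hence the fibers meet $T_2$ in curves of slope $s_2$, and the fibration extends over $X_1=N(s_2)$.
\end{proof}

\begin{lem}\label{lem:hyperbolic}
If $x\ge2$, then $N$ is hyperbolic.
\end{lem}

\begin{proof}
Let $F$ be the fiber in the class $(1,1)$, and let $f$ be its monodromy. We have $\chi(F)=-2$ by Lemma~\ref{lem:norm}. The class takes the value $1$ on $a\in H_1(T_1)$ and on $b\in H_1(T_2)$, so $F$ has one boundary component on each torus. Thus $F$ is a twice-punctured torus, and $f$ preserves each boundary component.

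By Lemma~\ref{lem:alex}, the characteristic polynomial of $f$ on $H_1(F)$ is $(t-1)(t^2+2xt+1)$. The first factor comes from $\partial F$. The second is the characteristic polynomial on the homology of the capped-off torus. Since $x\ge2$, its roots are not roots of unity. Therefore $f$ is not periodic, and no power of $f$ preserves a non-separating curve up to isotopy.

Suppose that $f$ is reducible. Every curve in a reducing system is then separating. An essential separating curve in $F$ cobounds a pair of pants with $\partial F$, and two disjoint such curves are isotopic. So $f$ preserves this pair of pants and each of its boundary components. After an isotopy, $f$ preserves an arc joining the two components of $\partial F$.

The suspension of this arc is an annulus from $T_1$ to $T_2$. Its boundary is non-zero in $H_1(\partial N)$, so it represents a non-zero class of Thurston norm zero. This contradicts Lemma~\ref{lem:norm}. We conclude that $f$ is pseudo-Anosov, and hence that $N$ is hyperbolic \cite{ThurstonFiber}.
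\end{proof}

\section{Proofs of Theorems~\ref{thm:hyp}, \ref{thm:five}, and \ref{thm:coeff}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:coeff}]
Set $n=x+y$. For each integer $m\ge1$, take
\[
p_1=p_2=2mn+1,\qquad q_1=q_2=n .
\]
Each pair $(p_i,q_i)$ is coprime, with $p_i$ odd and $p_i>q_i>0$. By Corollary~\ref{cor:minimal}, $Y$ is an L-space and both knots are Floer minimal. By Lemma~\ref{lem:homology}, the knots generate the same subgroup, of order $D$ and index $n$. Since $D\equiv1\pmod n$, the group $H_1(Y)$ is cyclic. Lemma~\ref{lem:leading} gives the leading coefficients. Finally, $D\to\infty$ as $m\to\infty$, so infinitely many distinct manifolds arise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Apply the preceding construction with $(x,y)=(n-1,1)$. The knot $K_1$ fibers by Corollary~\ref{cor:K1}. The knot $K_2$ does not, because $\Delta_{X_2}$ has leading coefficient $\pm(n-1)\ne\pm1$.

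By Lemma~\ref{lem:hyperbolic}, $N$ is hyperbolic. As $m$ varies, each of $s_1$ and $s_2$ runs through distinct slopes. Thurston's hyperbolic Dehn surgery theorem \cite{ThurstonNotes} then shows that $X_1$, $X_2$, and $Y$ are hyperbolic for all large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Take $(x,y)=(n-1,1)$ and $p_1=q_1=p_2=q_2=1$, so that $D=5$. By Corollary~\ref{cor:minimal} and Lemma~\ref{lem:homology}, $Y$ is an L-space with $|H_1(Y)|=5n$, and $K_1$ and $K_2$ are Floer minimal knots of order five.

The curves $a\subset T_1$ and $b\subset T_2$ are at distance one from $s_1$ and $s_2$, respectively. We may therefore orient the cores so that $[K_1]=-a$ and $[K_2]=b$. The relation $s_1=a+2b=0$ in $H_1(Y)$ gives $[K_1]=2[K_2]$. The knot $K_1$ fibers by Corollary~\ref{cor:K1}, and $K_2$ does not by Lemma~\ref{lem:leading}.
\end{proof}

\end{document}
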